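# The classification of unitary spherical highest weight representations

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be a simply connected hermitian Lie group and $H$ the fixed point group of an involution $\tau$ of $G$. An irreducible unitary representation of $G$ can be realized by distributions on $G/H$ precisely when it is *$H$-spherical*, that is, when it has a non-zero $H$-fixed distribution vector. In this paper we determine all unitary highest weight representations with this property.

We write $\mathfrak g=\mathfrak h\oplus\mathfrak q=\mathfrak k\oplus\mathfrak p$ for the decompositions defined by $\tau$ and a commuting Cartan involution, and $\mathfrak g^c=\mathfrak h+i\mathfrak q$ for the $c$-dual. The $K$-finite vectors of a unitary highest weight representation $(\pi_\lambda,\mathcal H_\lambda)$ form the simple quotient $L(\lambda)=N(\lambda)/J(\lambda)$ of the generalized Verma module induced from the lowest $K$-type $F(\lambda)$. The parameter $\lambda$ is *regular* if $J(\lambda)=\{0\}$. Otherwise it is *singular*, and the lowest degree in which $J(\lambda)$ is non-zero is the *reduction level* $\mathrm{le}(\lambda)$.

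The classification problem was studied by Krötz and Neeb in [KN02]. A non-trivial $\pi_\lambda$ can be spherical only if $G/H$ is *compactly causal*, i.e., $\mathfrak z(\mathfrak k)\subseteq\mathfrak q$, and $F(\lambda)$ is $H\cap K$-spherical. They proved that these conditions suffice if $\lambda$ is regular or of odd level ([KN02, Prop. I.7, Th. II.8]). For spaces of Cayley type they excluded the even levels, provided that the operator valued Riesz measure of $\pi_\lambda$ lives on the boundary of the symmetric cone ([KN02, Th. V.11]). This covers the scalar case, and they suggested that even levels never give spherical representations.

The remaining even levels on Cayley type spaces, and the even levels on all other compactly causal spaces, were left open. Related later work on the restriction to $H$, such as [Zh02] and [MS10], concerns representations of scalar type. Our main result covers all cases.

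**Theorem IV.4.** *Let $G/H$ be compactly causal. A unitary highest weight representation $(\pi_\lambda,\mathcal H_\lambda)$ is $H$-spherical if and only if $F(\lambda)$ is $H\cap K$-spherical and one of the following holds:*

(a) *$\lambda$ is regular;*

(b) *$\mathrm{le}(\lambda)$ is odd;*

(c) *$\mathfrak g^c$ is split and of type $A$, $D$ or $E$.*

Thus the suggestion of [KN02] is correct for all Cayley type spaces. Among general compactly causal spaces it fails exactly for those in (c) with $G$ of real rank at least two. The condition on $F(\lambda)$ is explicit by the Cartan–Helgason Theorem.

For Cayley type spaces $\mathfrak h$ has a one-parameter family of characters $\chi_s$, and the parity condition is a special case of a more precise statement. Here $r$ is the real rank of $G$ and $d$ is the root multiplicity defined in Section I.

**Theorem III.3.** *Let $G/H$ be of Cayley type and $s\in\mathbb C$. Then $(\pi_\lambda,\mathcal H_\lambda)$ is $\chi_s$-spherical if and only if $F(\lambda)$ is $H\cap K$-spherical and either $\lambda$ is regular, or $\lambda$ has level $\ell$ and*
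$$s\in\frac{rd}{4}\,\{1-\ell,\ 3-\ell,\ \dots,\ \ell-3,\ \ell-1\}.$$

Both proofs count zeros of a polynomial. The obstruction to being spherical is the restriction of one functional to the $K$-type which generates $J(\lambda)$. It depends polynomially on $s$ and on the central part of $\lambda$, and we find as many zeros as its degree allows. It then remains to decide whether the leading coefficient vanishes. For this we use a formula of Vretare for products of spherical functions ([Vr76]) and, in Theorem IV.4, a Gaussian integral.

In the last section we combine the two theorems with the metaplectic factorization. This gives the classification for arbitrary simply connected Lie groups and arbitrary involutions.

## I. Highest weight modules and equivariant functionals

In this section we fix notation, quote the structure theory that we need, and reduce the problem to the evaluation of one functional on one $K$-type.

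### Unitarizable highest weight modules

Let $\mathfrak g$ be simple hermitian of real rank $r$, with Killing form $B$. Let $Z_0\in i\mathfrak z(\mathfrak k)$ act on $\mathfrak p^+,\mathfrak k_{\mathbb C},\mathfrak p^-$ by $1,0,-1$. We fix a Cartan subalgebra $\mathfrak t\subseteq\mathfrak k$ and a positive system containing the set $\hat\Delta_n^+$ of roots of $\mathfrak p^+$. Its half sum is $\hat\rho$.

Let $\gamma_1,\dots,\gamma_r\in\hat\Delta_n^+$ be Harish-Chandra's strongly orthogonal roots. We write $d$ for the multiplicity of the restricted roots $\frac12(\gamma_i\pm\gamma_j)$, $i\ne j$, with $d=0$ if $r=1$. Let $\zeta$ be the positive multiple of $B(Z_0,\cdot)$ with $\zeta(\check\gamma_j)=1$. For $1\le \ell\le r$, let $P_\ell\subseteq S^\ell(\mathfrak p^-)$ be the simple $\mathfrak k_{\mathbb C}$-submodule with extremal weight $-(\gamma_1+\dots+\gamma_\ell)$ (cf. [FaKo90]).

The module
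$$N(\lambda)=\mathcal U(\mathfrak g_{\mathbb C})\otimes_{\mathcal U(\mathfrak k_{\mathbb C}+\mathfrak p^+)}F(\lambda)\cong S(\mathfrak p^-)\otimes F(\lambda)$$
is graded by the degree in $S(\mathfrak p^-)$. In degree $n$ the element $Z_0$ acts by $\lambda(Z_0)-n$.

Let $E_1,E_2$ be finite-dimensional simple $\mathfrak k_{\mathbb C}$-modules. The sum of the highest weight of $E_1$ and the lowest weight of $E_2$ is an extremal weight of exactly one simple submodule of $E_1\otimes E_2$, the *PRV component* ([PRV67]).

Fix a $\mathfrak k$-dominant integral $\lambda^0\in i\mathfrak t^*$ and put $\lambda^u=\lambda^0-u\zeta$ for $u\in\mathbb R$. We identify all the spaces $F(\lambda^u)$ with $F:=F(\lambda^0)$ and all $N(\lambda^u)$ with $S(\mathfrak p^-)\otimes F$. The PRV component $F_\ell$ of $P_\ell\otimes F$ is a subspace independent of $u$.

**Theorem I.1.** ([EHW83], [Jak83] for (i); [DES91], [EJ90] for (ii)) *There are $m\in\{1,\dots,r\}$ and real numbers $u_\ell=u_1+(\ell-1)\frac d2$, $1\le\ell\le m$, with the following properties.*

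(i) *$L(\lambda^u)$ is unitarizable if and only if $u\in\{u_1,\dots,u_m\}$ or $u>u_m$. In the second case $\lambda^u$ is regular.*

(ii) *For $u=u_\ell$ the space $F_\ell$ is annihilated by $\mathfrak p^+$ and generates $J(\lambda^u)$. In particular $\mathrm{le}(\lambda^{u_\ell})=\ell$.* ∎

We also use the identity behind Parthasarathy's inequality. Let $(X_i)$ be a basis of $\mathfrak p^+$ with $B(X_i,\overline{X_j})=\delta_{ij}$, and let $L(\lambda)$ be unitarizable. Comparing the Casimir operators of $\mathfrak g$ and $\mathfrak k$ gives, on the $F(\mu)$-isotypic part of $L(\lambda)$,
$$2\sum_iX_i^*X_i=\|\mu+\hat\rho\|^2-\|\lambda+\hat\rho\|^2.\tag{1.1}$$

### Compactly causal symmetric Lie algebras

Up to the end of Section IV we assume $\tau Z_0=-Z_0$. Then $\tau\mathfrak p^\pm=\mathfrak p^\mp$ and $\mathfrak h\cap\mathfrak k\subseteq[\mathfrak k,\mathfrak k]$. The space $V:=\mathfrak p^+\cap\mathfrak g^c$ is a real form of $\mathfrak p^+$, and $\tau X=\overline X$ for $X\in V$.

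We choose $\mathfrak t$ such that $\mathfrak t\cap\mathfrak q$ is maximal abelian in $\mathfrak k\cap\mathfrak q$, and the positive system compatible with restriction to $\mathfrak t\cap\mathfrak q$. By the Iwasawa decomposition, a finite-dimensional simple $\mathfrak k_{\mathbb C}$-module is then generated under $\mathfrak h\cap\mathfrak k$ by its highest weight vector.

**Remark I.2.** By the classification of causal symmetric spaces ([HiÓl96, Th. 3.2.8]), $(\mathfrak g,\mathfrak h)$ belongs to at least one of the following classes.

(C) The pairs of *Cayley type*, defined by $\mathfrak z(\mathfrak h)\ne\{0\}$. Here $\mathfrak z(\mathfrak h)$ is a line in $\mathfrak p$.

(S) The pairs for which $\mathfrak g^c$ is split and of type $A$, $D$ or $E$:

| $\mathfrak g$ | $\mathfrak h$ | $\mathfrak g^c$ |
|---|---|---|
| $\mathfrak{su}(p,q)$ | $\mathfrak{so}(p,q)$ | $\mathfrak{sl}(p+q,\mathbb R)$ |
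| $\mathfrak{so}^*(2n)$ | $\mathfrak{so}(n,\mathbb C)$ | $\mathfrak{so}(n,n)$ |
| $\mathfrak{so}(2,2p)$ | $\mathfrak{so}(1,p)\oplus\mathfrak{so}(1,p)$ | $\mathfrak{so}(p+1,p+1)$ |
| $\mathfrak e_{6(-14)}$ | $\mathfrak{sp}(2,2)$ | $\mathfrak e_{6(6)}$ |
| $\mathfrak e_{7(-25)}$ | $\mathfrak{su}^*(8)$ | $\mathfrak e_{7(7)}$ |

(R) The pairs $(\mathfrak{su}(2p,2q),\mathfrak{sp}(p,q))$, $(\mathfrak{sp}(2n,\mathbb R),\mathfrak{sp}(n,\mathbb C))$, $(\mathfrak e_{6(-14)},\mathfrak f_{4(-20)})$, and $(\mathfrak{so}(2,p+q),\mathfrak{so}(1,p)\oplus\mathfrak{so}(1,q))$ with $p>q\ge0$.

In all cases every character $\chi\colon\mathfrak h\to\mathbb C$ vanishes on $\mathfrak h\cap\mathfrak k$. ∎

### Equivariant functionals

**Definition I.3.** A linear functional $\nu$ on a $\mathfrak g$-module is *$\chi$-equivariant* if $\nu(X.w)=\chi(X)\nu(w)$ for all $X\in\mathfrak h$. The module is *$\chi$-spherical* if it has a non-zero functional of this kind. A unitary representation is $\chi$-spherical if there is a non-zero continuous one on its smooth vectors. For $\chi=0$ we say *spherical*. Since $H$ is connected, this agrees with the notion used in the introduction. ∎

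For $\chi=0$ the next proposition is contained in [KN02, Sects. I, II], and the argument is the same.

**Proposition I.4.** (i) *Restriction to $F(\lambda)$ maps the $\chi$-equivariant functionals on $N(\lambda)$ bijectively onto $(F(\lambda)^*)^{\mathfrak h\cap\mathfrak k}$. Such a functional $\nu$ is determined by its value on a highest weight vector, and*
$$\nu(Y.w)=\chi(Y+\tau Y)\,\nu(w)-\nu(\tau(Y).w),\qquad Y\in\mathfrak p^-,\ w\in N(\lambda).\tag{1.2}$$

(ii) *If $\lambda=\lambda^{u_\ell}$, then $\nu$ factors through $L(\lambda)$ if and only if $\nu|_{F_\ell}=0$.*

**Proof.** The subalgebras $\mathfrak h_{\mathbb C}$ and $\mathfrak k_{\mathbb C}+\mathfrak p^+$ span $\mathfrak g_{\mathbb C}$ and intersect in $(\mathfrak h\cap\mathfrak k)_{\mathbb C}$. By the Poincaré–Birkhoff–Witt Theorem, the $\mathfrak h$-module $N(\lambda)$ is therefore induced from the $\mathfrak h\cap\mathfrak k$-module $F(\lambda)$. This gives the bijection, and our choice of $\mathfrak t$ gives the statement on highest weight vectors. Formula (1.2) holds because $Y+\tau Y\in\mathfrak h_{\mathbb C}$. In the same way Theorem I.1(ii) yields $J(\lambda)=\mathcal U(\mathfrak h_{\mathbb C}).F_\ell$, which proves (ii). ∎

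Automatic continuity of invariant functionals is a theorem of [BaDe88] and [BrDe92]. As we also need characters, we give a direct proof for our modules.

**Proposition I.5.** *The representation $\pi_\lambda$ is $\chi$-spherical if and only if $L(\lambda)$ is.*

**Proof.** Since $L(\lambda)$ is dense in $\mathcal H_\lambda^\infty$, it suffices to show that every $\chi$-equivariant functional $\nu$ on $L(\lambda)$ is continuous. In degree $n$ write $\nu=\langle\cdot,v_n\rangle$ with $v_n$ of degree $n$. Choose the basis $(X_i)$ in $V$ and put $Y_i=\tau X_i=-X_i^*$. Then (1.2) says that
$$X_i.v_{n+1}=-Y_i.v_{n-1}-\overline{\chi(X_i+Y_i)}\,v_n .$$

Put $a_n=(\sum_i\|X_i.v_n\|^2)^{1/2}$. A $K$-type $F(\mu)$ of degree $n$ has $\mu(Z_0)=\lambda(Z_0)-n$, so (1.1) gives $\|v_n\|\le Ca_n/n$ for large $n$. The $K$-invariant element $\sum_i[X_i,Y_i]$ is a multiple of $Z_0$, whence
$$\sum_i\|Y_i.v_n\|^2\le a_n^2+C'n\|v_n\|^2 .$$
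The triangle inequality now gives $a_{n+1}\le(1+C''/n)\max(a_{n-1},a_n)$ for large $n$. Hence $a_n$ and $\|v_n\|$ grow at most polynomially. It follows that $|\nu(w)|\le C_N\|(1+Z_0^2)^N.w\|$ for some $N$. ∎

## II. Spherical vectors and the PRV component

In this section we show that a product of two $\mathfrak h\cap\mathfrak k$-invariant functionals does not vanish on the PRV component. This will control the leading coefficients in Sections III and IV.

Let $K'$ be the simply connected compact group with Lie algebra $\mathfrak k'=[\mathfrak k,\mathfrak k]$. Let $S\subseteq K'_{\mathbb C}$ be the analytic subgroup with Lie algebra $(\mathfrak h\cap\mathfrak k)+i(\mathfrak q\cap\mathfrak k')$. Then $H\cap K$ is maximal compact in $S$. Put $\mathfrak a=i(\mathfrak t\cap\mathfrak q\cap\mathfrak k')$. We write $\Sigma$ for the restricted root system of $S$, $W$ for its Weyl group, $2k_\alpha$ for the multiplicities, and
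$$\rho=\sum_{\alpha>0}k_\alpha\alpha,\qquad \Lambda_\alpha=\frac{\langle\Lambda,\alpha\rangle}{\langle\alpha,\alpha\rangle}\quad(\Lambda\in\mathfrak a_{\mathbb C}^*).$$
The restricted root system of $\mathfrak g^c$ is not of type $BC$, because its roots take only the values $0,\pm1$ on $Z_0\neq0$. So its subsystem $\Sigma$ is reduced. We have $\rho_\alpha\ge k_\alpha$ for $\alpha>0$.

We use the following standard facts ([Hel84, Chs. II, IV, V]).

- The spherical functions $\varphi_\Lambda=\varphi_{w\Lambda}$ of $S$ satisfy $D\varphi_\Lambda=\hat D(\Lambda)\varphi_\Lambda$ for the invariant differential operators $D$ on $S/(H\cap K)$. The functions $\hat D$ are exactly the $W$-invariant polynomials.
- If $\operatorname{Re}\Lambda$ is strictly dominant, then $a^{\rho-\Lambda}\varphi_\Lambda(a)\to c(\Lambda)$ as $a\to\infty$ in the positive chamber, where $c(\Lambda)=c_0\prod_{\alpha>0}\Gamma(\Lambda_\alpha)/\Gamma(\Lambda_\alpha+k_\alpha)$ and $c_0>0$.
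- The highest weights of the $H\cap K$-spherical representations of $K'$ form the set $\mathcal P=\{\mu\in\mathfrak a^*:\mu_\alpha\in\mathbb N_0\text{ for }\alpha>0\}$. The matrix coefficient $\psi_\mu$ of a fixed unit vector restricts on $S$ to $\varphi_{\mu+\rho}$.

The following recurrence formula goes back to Vretare [Vr76]. We include a proof in our normalization.

**Lemma II.1.** *Let $\kappa\in\mathcal P$ and let $\Pi$ be the set of $\mathfrak a$-weights of $F(\kappa)$. There are meromorphic functions $b_\xi$ such that, for generic $\Lambda$,*
$$\psi_\kappa\varphi_\Lambda=\sum_{\xi\in\Pi}b_\xi(\Lambda)\varphi_{\Lambda+\xi}.\tag{2.1}$$
*For $\xi\in W\kappa$ we have*
$$b_\xi(\Lambda)=c(\kappa+\rho)\prod_{\alpha\in\Sigma,\ \xi_\alpha>0}\ \prod_{i=0}^{\xi_\alpha-1}\frac{\Lambda_\alpha+k_\alpha+i}{\Lambda_\alpha+i}.\tag{2.2}$$

**Proof.** The left hand side of (2.1) is a bi-invariant matrix coefficient of the tensor product of $F(\kappa)$ with the spherical principal series of parameter $\Lambda$. This tensor product has a filtration whose subquotients are induced from the weight spaces $F(\kappa)_\xi\otimes e^\Lambda$, $\xi\in\Pi$. On the $H\cap K$-fixed vectors of such a subquotient, $D$ acts by $\hat D(\Lambda+\xi)$. For generic $\Lambda$ these characters are distinct. Hence $\psi_\kappa\varphi_\Lambda$ is a sum of bi-invariant joint eigenfunctions, which is (2.1).

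Whenever the denominators are non-zero, (2.1) implies
$$\prod_{\xi'\in\Pi\setminus\{\xi\}}\frac{D-\hat D(\Lambda+\xi')}{\hat D(\Lambda+\xi)-\hat D(\Lambda+\xi')}\,(\psi_\kappa\varphi_\Lambda)=b_\xi(\Lambda)\varphi_{\Lambda+\xi}.\tag{2.3}$$
Taking for $D$ the Laplacian and evaluating at the identity shows that $b_\xi$ is meromorphic.

For $\operatorname{Re}\Lambda$ deep in the positive chamber, the asymptotics of (2.1) give $c(\kappa+\rho)c(\Lambda)=b_\kappa(\Lambda)c(\Lambda+\kappa)$. This is (2.2) for $\xi=\kappa$. The general case follows from $b_{w\xi}(w\Lambda)=b_\xi(\Lambda)$, which holds by uniqueness of the expansion. ∎

**Proposition II.2.** *Let $E_1,E_2$ be finite-dimensional simple $\mathfrak k_{\mathbb C}$-modules with non-zero $\mathfrak h\cap\mathfrak k$-invariant functionals $\eta_1,\eta_2$. Then $\eta_1\otimes\eta_2$ does not vanish on the PRV component of $E_1\otimes E_2$.*

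**Proof.** We regard the $E_j$ as unitary representations of $K'$ and may assume $\eta_j=\langle\cdot,e_j\rangle$ with unit vectors $e_j$. Write $E_1=F(\mu_1)$ and $E_2=F(\mu_2)^*$ with $\mu_1,\mu_2\in\mathcal P$. Put $\xi=\mu_1-\mu_2$. The PRV component is $F(\kappa)$, where $\kappa\in\mathcal P$ is the dominant element of $W\xi$.

By Schur orthogonality, the projection of $e_1\otimes e_2$ onto this component has squared norm
$$\dim F(\kappa)\int_{K'}\psi_{\mu_1}\overline{\psi_{\mu_2}\psi_\kappa}\,dk.$$
So we must show that $\psi_{\mu_1}$ occurs in the finite expansion of $\psi_\kappa\psi_{\mu_2}$ in the functions $\psi_\mu$.

Put $\Lambda^0=\mu_2+\rho$, so that $\Lambda^0+\xi=\mu_1+\rho$. Both elements are strictly dominant. For $1\ne w\in W$ we therefore have
$$\|w(\mu_1+\rho)-\Lambda^0\|>\|\xi\|=\|\kappa\|.$$
All elements of $\Pi$ have norm at most $\|\kappa\|$. Hence no $\Lambda^0+\xi'$ with $\xi'\in\Pi\setminus\{\xi\}$ lies in $W(\mu_1+\rho)$, and we can choose $D$ such that the denominators in (2.3) are non-zero at $\Lambda^0$.

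Next consider (2.2) at $\Lambda^0$. For $\alpha>0$ the numerators and denominators are positive. For $\alpha<0$ and $0\le i<\xi_\alpha$ we have
$$\Lambda^0_\alpha+i<\Lambda^0_\alpha+k_\alpha+i\le(\mu_1+\rho)_\alpha+k_\alpha-1\le-1.$$
Thus $b_\xi$ is regular and non-zero at $\Lambda^0$. Letting $\Lambda\to\Lambda^0$ in (2.3), we see that an invariant differential operator maps $\psi_\kappa\psi_{\mu_2}$ to a non-zero multiple of $\psi_{\mu_1}$. As the $\psi_\mu$ are linearly independent eigenfunctions of this operator, $\psi_{\mu_1}$ occurs in $\psi_\kappa\psi_{\mu_2}$. ∎

## III. The classification for Cayley type spaces

In this section $(\mathfrak g,\tau)$ is of Cayley type, and we treat all characters of $\mathfrak h$ at once.

Here $\mathfrak g$ is of tube type and $\mathfrak z(\mathfrak h)=\mathbb RT$, where $\operatorname{ad}T$ has the eigenvalues $0,\pm1$ (cf. [HiÓl96]). We have
$$2T=X^++X^-,\qquad X^\pm\in\mathfrak p^\pm,\qquad[X^+,X^-]=2Z_0=\check\gamma_1+\dots+\check\gamma_r .$$
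In particular $\zeta(Z_0)=r/2$. The characters of $\mathfrak h$ are $\chi_s=s\,B(\cdot,T)/B(T,T)$, $s\in\mathbb C$.

**Lemma III.1.** *The scalar module $L(-u\zeta)$ is $\chi_s$-spherical for $s=\pm ur/2$.*

**Proof.** Let $\eta$ be the projection onto the one-dimensional part of degree zero. Then $\eta(X.w)=-u\zeta(X)\eta(w)$ for $X\in\mathfrak k_{\mathbb C}+\mathfrak p^-$. Since $X^+$ acts locally nilpotently, $\nu_\pm(w)=\eta(e^{\pm X^+}.w)$ defines non-zero functionals.

A computation in $\mathfrak{sl}_2$ gives
$$e^{\pm\operatorname{ad}X^+}T=\pm Z_0+\tfrac12X^- .$$
Any element commuting with this one has zero $\mathfrak p^+$-component, so $e^{\pm\operatorname{ad}X^+}\mathfrak h\subseteq\mathfrak k_{\mathbb C}+\mathfrak p^-$. Hence $\nu_\pm$ is equivariant for a character of $\mathfrak h$, whose value on $T$ is $\mp u\zeta(Z_0)=\mp ur/2$. ∎

The next lemma is [KN02, Lemma V.13] with characters added.

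**Lemma III.2.** *Suppose that $L(\lambda)$ and $L(\mu)$ are unitarizable and are $\chi_s$- and $\chi_t$-spherical, respectively. Then $L(\lambda+\mu)$ is $\chi_{s+t}$-spherical.*

**Proof.** The product of the highest weight vectors generates a unitarizable highest weight submodule of $L(\lambda)\otimes L(\mu)$, hence a copy of $L(\lambda+\mu)$. The product of the two functionals is $\chi_{s+t}$-equivariant. It is non-zero on the generator by Proposition I.4(i). ∎

**Theorem III.3.** (Classification for Cayley type spaces) *Let $G/H$ be of Cayley type and $s\in\mathbb C$. Then $(\pi_\lambda,\mathcal H_\lambda)$ is $\chi_s$-spherical if and only if $F(\lambda)$ is $H\cap K$-spherical and either $\lambda$ is regular, or $\lambda$ has level $\ell$ and*
$$s\in\frac{rd}{4}\,\{1-\ell,\ 3-\ell,\ \dots,\ \ell-3,\ \ell-1\}.\tag{3.1}$$

**Proof.** By Propositions I.4 and I.5 we may work with $L(\lambda)$, and assume that $\lambda=\lambda^{u_\ell}$ and that $F$ has an $\mathfrak h\cap\mathfrak k$-invariant functional $\eta\neq0$.

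We first show by induction on $\ell$ that the values (3.1) occur. For $\chi=0$, formula (1.2) shows that the extension of $\eta$ vanishes in degree one. So $L(\lambda^{u_1})$ is $\chi_0$-spherical by Proposition I.4(ii). The module $L(-\frac d2\zeta)$ is unitarizable ([Wal79]) and $\chi_{\pm rd/4}$-spherical (Lemma III.1). Since $\lambda^{u_{j+1}}=\lambda^{u_j}-\frac d2\zeta$, Lemma III.2 gives the induction step.

The set (3.1) has $\ell$ elements, so it remains to show that at most $\ell$ values occur. Let $\nu_s$ be the $\chi_s$-equivariant extension of $\eta$ to $N(\lambda)$. For $Y\in\mathfrak p^-$ we have
$$\chi_s(Y+\tau Y)=s\,\varepsilon(Y),\qquad\varepsilon(Y):=B(Y,X^+)/B(T,T).$$
Extend $\varepsilon$ to an algebra homomorphism $S(\mathfrak p^-)\to\mathbb C$. By (1.2) and induction on $n$, the restriction of $\nu_s$ to degree $n$ is a polynomial in $s$ of degree at most $n$. Its coefficient of $s^n$ is $\varepsilon\otimes\eta$.

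View $S(\mathfrak p^-)$ as the polynomials on $\mathfrak p^+$. Then $\varepsilon$ is evaluation at a non-zero multiple of $X^+$. This point is fixed by $\mathfrak h\cap\mathfrak k$, so $\varepsilon$ is invariant. Its $K_{\mathbb C}$-orbit is open, because $[\mathfrak k_{\mathbb C},X^+]=\mathfrak p^+$ by $\mathfrak{sl}_2$-theory. Therefore $\varepsilon$ does not vanish on the non-zero $K_{\mathbb C}$-module $P_\ell$.

Proposition II.2 now shows that $(\varepsilon\otimes\eta)|_{F_\ell}\ne0$. Thus $s\mapsto\nu_s|_{F_\ell}$ is a polynomial of degree exactly $\ell$. It has at most $\ell$ zeros, and Proposition I.4(ii) completes the proof. ∎

Since (3.1) contains $0$ exactly when $\ell$ is odd, we can remove the support hypothesis from [KN02, Th. V.11].

**Corollary III.4.** *Let $G/H$ be of Cayley type, and let $\pi_\lambda$ be singular with $F(\lambda)$ spherical. Then $\pi_\lambda$ is $H$-spherical if and only if $\mathrm{le}(\lambda)$ is odd.* ∎

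## IV. The classification for all compactly causal spaces

We now return to an arbitrary compactly causal pair and take $\chi=0$. In general there is no character to vary, so we vary the central parameter $u$.

### A product formula for the obstruction

The form $(X,X')=\zeta([X,\tau X'])$ is a positive multiple of $B(X,\overline{X'})$ on $V$, hence an $H\cap K$-invariant scalar product. We identify $S(\mathfrak p^-)$ with the complex polynomials on $V$ by $Y(X)=\zeta([X,Y])$. Let $\mathbb E(f)$ be the mean of a polynomial $f$ with respect to the standard Gaussian measure of $V$. The functional $\mathbb E$ is $\mathfrak h\cap\mathfrak k$-invariant, and integration by parts gives
$$\mathbb E(Yf)=\mathbb E(\partial_{\tau Y}f),\qquad Y\in\mathfrak p^-.\tag{4.1}$$

Suppose that $F$ has an $\mathfrak h\cap\mathfrak k$-invariant functional $\eta\ne0$. Let $\nu_u$ be its $\mathfrak h$-invariant extension to $N(\lambda^u)$.

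**Theorem IV.1.** (Product formula) *The functional $\nu_u$ vanishes in odd degrees. For even $\ell\le m$ and all $u$,*
$$\nu_u|_{F_\ell}=(u-u_1)(u-u_3)\cdots(u-u_{\ell-1})\,(\mathbb E\otimes\eta)|_{F_\ell}.\tag{4.2}$$
*Consequently, for even $\ell$, the module $L(\lambda^{u_\ell})$ is spherical if and only if $\mathbb E(P_\ell)=\{0\}$.*

**Proof.** An element $X\in\mathfrak p^+$ acts on $N(\lambda^u)=S(\mathfrak p^-)\otimes F$ as $A_X-u\,\partial_X$, where $A_X$ is its action on $N(\lambda^0)$. Indeed, when $X$ is commuted through a product $Y_1\cdots Y_n$, the parameter $u$ enters only through the action of the brackets $[X,Y_i]$ on $F$. So (1.2) becomes
$$\nu_u(Y.w)=u\,\nu_u(\partial_{\tau Y}w)-\nu_u(A_{\tau Y}w).$$
Both operators on the right lower the degree by one. By induction $\nu_u$ vanishes in odd degrees, which is the Parity Lemma of [KN02]. The same induction, together with (4.1), shows that in degree $2j$ it is a polynomial in $u$ of degree at most $j$, whose coefficient of $u^j$ is $\mathbb E\otimes\eta$.

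To prove (4.2) it is therefore enough to show that $\nu_{u_j}|_{F_\ell}=0$ for the $\ell/2$ odd indices $j<\ell$. For such $j$ the functional $\nu_{u_j}$ vanishes on $F_j$, hence on $J(\lambda^{u_j})$ by Proposition I.4(ii). We claim that $F_\ell\subseteq J(\lambda^{u_j})$.

The highest weight of $F_\ell\subseteq N(\lambda^u)$ is $\lambda^u-\beta$, where $\beta$ is independent of $u$ and $\beta(Z_0)=\ell$. The function
$$u\mapsto\|\lambda^u-\beta+\hat\rho\|^2-\|\lambda^u+\hat\rho\|^2$$
is affine with slope $2\langle\zeta,\beta\rangle>0$. It vanishes at $u_\ell$, because there $F_\ell$ generates a highest weight submodule, which has the same Casimir eigenvalue as $N(\lambda^{u_\ell})$. So it is negative at $u_j$. By (1.1), the image of $F_\ell$ in the unitarizable module $L(\lambda^{u_j})$ is zero. This proves the claim and (4.2).

At $u=u_\ell$ the scalar factor in (4.2) is non-zero. By Proposition II.2, the functional $\mathbb E\otimes\eta$ vanishes on $F_\ell$ if and only if $\mathbb E$ vanishes on $P_\ell$. The last assertion now follows from Proposition I.4(ii). ∎

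### Gaussian means

The criterion in Theorem IV.1 no longer involves $F$, and we can decide it directly.

**Lemma IV.2.** *If $(\mathfrak g,\mathfrak h)$ is of class* (S) *and $\ell\le r$ is even, then $\mathbb E(P_\ell)=\{0\}$.*

**Proof.** The space $i(\mathfrak t\cap\mathfrak q)$ is a maximal split abelian subspace of $\mathfrak g^c$, since it contains $Z_0$. As $\mathfrak g^c$ is split, $\mathfrak t\subseteq\mathfrak q$, and $V$ is the orthogonal sum of the one-dimensional root spaces $(\mathfrak g^c)^\alpha$, $\alpha\in\hat\Delta_n^+$. The corresponding coordinates $x_\alpha$ are independent centered Gaussian variables, and $x_\alpha$ has weight $-\alpha$. A monomial in the $x_\alpha$ has mean zero unless it is a square.

Suppose that $\mathbb E$ is non-zero on $P_\ell$. Being $\mathfrak h\cap\mathfrak k$-invariant, it is then non-zero on the highest weight vector. Hence the highest weight of $P_\ell$ has the form $-2(\beta_1+\dots+\beta_{\ell/2})$ with $\beta_i\in\hat\Delta_n^+$.

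All roots have the same squared length, which we normalize to be $2$. We have $\langle\beta_i,\beta_j\rangle\ge0$ because $\mathfrak p^+$ is abelian. So the highest weight has squared length at least $4\ell$. But it is conjugate to $-(\gamma_1+\dots+\gamma_\ell)$, which has squared length $2\ell$. This is a contradiction. ∎

**Lemma IV.3.** *If $(\mathfrak g,\mathfrak h)$ is of class* (R) *and $\ell\le r$ is even, then $\mathbb E(P_\ell)\neq\{0\}$.*

**Proof.** We use the standard models for $V\subseteq\mathfrak p^+$ (cf. [Lo77]) and write quaternions as complex $2\times2$ matrices. For $(\mathfrak{su}(2p,2q),\mathfrak{sp}(p,q))$ and $(\mathfrak{sp}(2n,\mathbb R),\mathfrak{sp}(n,\mathbb C))$ they are, respectively,
$$M_{p,q}(\mathbb H)\subseteq M_{2p,2q}(\mathbb C)\qquad\text{and}\qquad\operatorname{Sym}_{2n}(\mathbb C)\cap M_n(\mathbb H)\subseteq\operatorname{Sym}_{2n}(\mathbb C).$$
In both cases $P_\ell$ contains the upper left $\ell\times\ell$ minor. Since $\ell$ is even, its restriction to $V$ is the complex determinant of a quaternionic matrix. It is therefore non-negative. As it is not identically zero, its mean is positive.

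In the other two cases $r=\ell=2$. For $\mathfrak g=\mathfrak{so}(2,p+q)$ we have $V=\mathbb R^p\oplus i\mathbb R^q\subseteq\mathbb C^{p+q}$, and $P_2$ is spanned by $\sum z_j^2$. The mean of this polynomial is a positive multiple of $p-q\ne0$.

For $(\mathfrak e_{6(-14)},\mathfrak f_{4(-20)})$ the $\mathfrak{so}(10)$-module $S^2(\mathfrak p^-)$ is the sum of the ten-dimensional module $P_2$ and one half of $\bigwedge^5\mathbb C^{10}$. Under $\mathfrak h\cap\mathfrak k=\mathfrak{so}(9)$ the second summand is the non-trivial simple module $\bigwedge^4\mathbb C^9$, so $\mathbb E$ vanishes on it. Since $\mathbb E(\|x\|^2)>0$, it cannot also vanish on $P_2$. ∎

### The Classification Theorem

**Theorem IV.4.** (Classification for compactly causal spaces) *Let $G/H$ be compactly causal. A unitary highest weight representation $(\pi_\lambda,\mathcal H_\lambda)$ is $H$-spherical if and only if $F(\lambda)$ is $H\cap K$-spherical and one of the following holds:*

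(a) *$\lambda$ is regular;*

(b) *$\mathrm{le}(\lambda)$ is odd;*

(c) *$\mathfrak g^c$ is split and of type $A$, $D$ or $E$.*

**Proof.** By Proposition I.5 we may work with $L(\lambda)$. Proposition I.4(i) shows that $F(\lambda)$ must be spherical, and that this suffices for regular $\lambda$. For odd level it suffices by Proposition I.4(ii), since the invariant functional vanishes in odd degrees.

Let $F(\lambda)$ be spherical and the level even. In class (S) the module is spherical by Theorem IV.1 and Lemma IV.2. In class (R) it is not, by Theorem IV.1 and Lemma IV.3. In class (C) it is not, by Corollary III.4. According to Remark I.2 there are no other cases. ∎

**Remark IV.5.** (a) Whenever $r\ge2$, the scalar module $L(-\frac d2\zeta)$ has level two. It is therefore spherical exactly in class (S).

(b) Unitarizability is needed in both directions. For $(\mathfrak{su}(1,1),\mathfrak{so}(1,1))$, which satisfies (c), the module $L(\zeta)=\mathbb C^2$ is not spherical, although $F(\zeta)$ is. For $(\mathfrak{so}(2,n),\mathfrak{so}(1,n))$, $n\ge3$, which does not satisfy (c), the module $L(\zeta)=\mathbb C^{n+2}$ has level two and is spherical. ∎

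## V. The classification for arbitrary Lie groups

In this section $G$ is any simply connected Lie group, $\tau$ is any involution, and $H$ is the identity component of $G^\tau$. Spherical highest weight representations of non-reductive groups were studied in [KNÓ01]. The reduction to a reductive subgroup is a standard use of the metaplectic factorization. It introduces a character, which Theorem III.3 allows us to handle.

Let $(\pi,\mathcal H)$ be a unitary highest weight representation of $G$ in the sense of [Ne99], and put $\mathfrak i=\ker d\pi$. An $H$-fixed distribution vector vanishes on $d\pi(\tau\mathfrak i)\mathcal H^\infty$, since $X+\tau X\in\mathfrak h$. This subspace is $G$-invariant, hence zero or dense in $\mathcal H^\infty$. So $\pi$ can be spherical only if $\tau\mathfrak i=\mathfrak i$, and we may assume that $d\pi$ is injective.

We then have the following structure ([Ne99, Chs. VII, IX, X]). Either $\mathfrak g$ is reductive, or
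$$\mathfrak g=(\mathfrak v\oplus\mathfrak z)\rtimes\mathfrak l\qquad\text{and}\qquad\pi\cong\omega\otimes\sigma .$$
Here the nilradical $\mathfrak v\oplus\mathfrak z$ is a Heisenberg algebra with center $\mathfrak z=\mathfrak z(\mathfrak g)$, and $\omega$ is the extended metaplectic representation. The algebra $\mathfrak l$ is reductive, and $\sigma$ is a unitary highest weight representation of the corresponding simply connected group. The $\mathfrak l$-module $\mathfrak v$ is semisimple without fixed vectors, and $\mathfrak z(\mathfrak l)$ acts on it with imaginary spectrum. If $\mathfrak g$ is reductive, we put $\mathfrak v=\mathfrak z=\{0\}$, $\mathfrak l=\mathfrak g$ and $\sigma=\pi$. In both cases the simple ideals of $\mathfrak l$ are compact or hermitian.

We may take $\mathfrak l$ and $\mathfrak v$ to be $\tau$-invariant. Indeed, $H^0(\mathfrak l,\mathfrak v)=H^1(\mathfrak l,\mathfrak v)=\{0\}$, so the subalgebras of $\mathfrak g/\mathfrak z$ complementary to $\mathfrak v$ form an affine space. The involution has a fixed point there. In its inverse image we choose a $\tau$-invariant ideal $\mathfrak l$ complementary to $\mathfrak z$, and we replace $\mathfrak v$ by $[\mathfrak l,\mathfrak v\oplus\mathfrak z]$.

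Write $\mathfrak l=\mathfrak z(\mathfrak l)\oplus\mathfrak l_1\oplus\dots\oplus\mathfrak l_n$ with minimal $\tau$-invariant semisimple ideals $\mathfrak l_j$, and accordingly $\sigma=\sigma_0\otimes\sigma_1\otimes\dots\otimes\sigma_n$. Define
$$\chi(X)=\tfrac12\operatorname{tr}(\operatorname{ad}X|_{\mathfrak v\cap\mathfrak q}),\qquad X\in\mathfrak h\cap\mathfrak l.$$

**Theorem V.1.** (Classification for arbitrary groups) *The representation $\pi$ is $H$-spherical if and only if $\mathfrak z\subseteq\mathfrak q$, $d\sigma_0$ vanishes on $\mathfrak z(\mathfrak l)\cap\mathfrak h$, and the following conditions hold for each $j\geq1$.*

(i) *If $\mathfrak l_j$ is a sum of two simple ideals, identified by $\tau$, then $\sigma_j$ has the form $\sigma'\otimes(\sigma')^*$.*

(ii) *If $\mathfrak l_j$ is compact simple, then $\sigma_j$ has a non-zero $\mathfrak h\cap\mathfrak l_j$-fixed vector.*

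(iii) *If $\mathfrak l_j$ is simple hermitian but not compactly causal, then $\sigma_j$ is trivial.*

(iv) *If $\mathfrak l_j$ is simple and compactly causal but not of Cayley type, then $\sigma_j$ satisfies the conditions of Theorem IV.4.*

(v) *If $\mathfrak l_j$ is of Cayley type, then $\sigma_j$ satisfies the conditions of Theorem III.3 with $s=\chi(T)$.*

**Proof.** If $\{0\}\ne\mathfrak z\subseteq\mathfrak h$, then $\pi$ is not spherical, because $\mathfrak z$ acts by non-zero scalars. Assume $\mathfrak z\subseteq\mathfrak q$. Then $\mathfrak v\cap\mathfrak h$ and $\mathfrak v\cap\mathfrak q$ are complementary Lagrangian subspaces.

Realize $\omega$ on $L^2(\mathfrak v\cap\mathfrak q)$. Then $\mathfrak v\cap\mathfrak h$ acts by multiplication with the imaginary linear functions, and $X\in\mathfrak h\cap\mathfrak l$ acts by
$$(d\omega(X)f)(y)=-df(y)([X,y])-\chi(X)f(y).$$
The operators $d\omega(\mathfrak l)$ are quadratic in the operators $d\omega(\mathfrak v)$. Therefore $\mathcal H^\infty$ is the Schwartz space on $\mathfrak v\cap\mathfrak q$ with values in the smooth vectors of $\sigma$.

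The distribution vectors annihilated by $\mathfrak v\cap\mathfrak h$ are thus the functionals $f\mapsto\nu(f(0))$, where $\nu$ is a distribution vector of $\sigma$. Such a functional is $\mathfrak h$-invariant if and only if $\nu$ is $\chi$-equivariant. So $\pi$ is spherical if and only if $\sigma$ is $\chi$-spherical. This holds if and only if it holds for every factor $\sigma_j$, as one sees by taking tensor products of functionals or by fixing all arguments but one.

The real character $\chi$ vanishes on commutators and on elements with imaginary spectrum. Hence it is zero on $\mathfrak z(\mathfrak l)\cap\mathfrak h$, and on $\mathfrak h\cap\mathfrak l_j$ in the cases (i)–(iv). In (iii) we use here that, within $\mathfrak l_j$, we have $\mathfrak z(\mathfrak k)\subseteq\mathfrak h$ and so $\mathfrak h\cap\mathfrak p=[\mathfrak z(\mathfrak k),\mathfrak h\cap\mathfrak p]$.

The condition on $\sigma_0$ and condition (ii) are now immediate. In (i), an invariant functional is an invariant pairing of two irreducible Harish-Chandra modules, which exists exactly when they are dual. Case (iii) is [KN02, Prop. I.4]. The cases (iv) and (v) are Theorems IV.4 and III.3. ∎

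**Example V.2.** For the Jacobi group, with $\mathfrak l=\mathfrak{sp}(n,\mathbb R)$, $n\ge2$, and $\mathfrak h=\mathbb R^n\rtimes\mathfrak{gl}(n,\mathbb R)$, we have $\chi(T)=\pm n/4=\pm rd/4$. The parity condition is therefore reversed. If $\sigma$ is singular with spherical lowest $K$-type, then $\omega\otimes\sigma$ is $H$-spherical if and only if the level of $\sigma$ is even. ∎
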